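# Capping off discs: a short proof that sets of weak normality are pseudoconvex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivashkovich and Neji proved that weak convergence of meromorphic maps into a disk-convex pluriclosed manifold propagates to envelopes of holomorphy. Their proof rests on Ivashkovich's structure theorem for singularities of meromorphic maps. We give a short direct proof. We cap off a family of discs to obtain compact curves in an auxiliary manifold, and Remmert's theorem then produces the graph of the limit.

## 1. The theorem and its history

A meromorphic map $f:M\dashrightarrow X$ of complex manifolds is given by an analytic graph $\Gamma_f\subset M\times X$ which is a proper modification of $M$. Its indeterminacy set $I_f$ has codimension at least two.

A sequence $f_k$ *converges weakly* to $f$ if, outside an analytic set of codimension at least two in $M$, the graphs converge in the Hausdorff metric over compact sets. A family is *weakly normal* if every sequence in it has a weakly convergent subsequence.

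The manifold $X$ is *disk-convex* if the holomorphic discs with boundary in any given compact set all lie in one compact set. A Hermitian form $\omega$ is *pluriclosed* if $dd^c\omega=0$. An open set $\Omega\subset M$ is *locally pseudoconvex* if each boundary point has a Stein neighbourhood whose intersection with $\Omega$ is Stein.

We prove the main result of [IN], namely Theorem 3 and Corollary 1 there.

**Theorem.** *Let $U$ be a domain in a Stein manifold $\hat U$ which is its envelope of holomorphy. Let $X$ be disk-convex. Let $f_k:\hat U\dashrightarrow X$ be meromorphic maps converging weakly on $U$ to $f$.*

*(a) If $f$ extends meromorphically to $\hat U$, then $f_k$ converges weakly to this extension on $\hat U$.*

*(b) If $X$ carries a pluriclosed Hermitian form, then $f$ does extend meromorphically to $\hat U$, so (a) applies.*

**Corollary.** *Let $X$ be disk-convex with a pluriclosed Hermitian form, and let $M$ be any complex manifold. For a family of meromorphic maps $M\dashrightarrow X$, the largest open set of weak normality is locally pseudoconvex. So is the largest open set of weak convergence of a sequence.*

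### Previous proofs

The theorem first appears in [I1, Proposition 1.1.1 and Theorem 2.3.1]. As explained in [IN, §3.1], that argument for (b) relied on an unproved analyticity claim, and [IN] repairs it. I know of no other proof.

The proof in [IN] uses Siu's Stein neighbourhood theorem and the main theorem of [I2]. The latter extends $f$ outside a closed set of pluripolar type and shows that each remaining singularity produces a homologically nontrivial 3-sphere in $X$. Its proof requires:

- a space of *noncompact* cycles, built from Banach analytic sets and proved finite-dimensional by a Fredholm argument;
- earlier results on meromorphic families of analytic sets, and Josefson's theorem;
- a potential-theoretic study of the singular set;
- extension of $f^*\omega$ as a current, and a homological analysis of the resulting obstruction.

### What is new

The proof below uses none of these, nor Siu's theorem. It assumes no statement from [IN], [I1] or [I2]. It needs only the classical background in §2, on which the earlier proof also rests. There are three simplifications.

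1. We bound the areas of slices of the maps $f_k$ before trying to extend $f$. Then *every* slice of $f$ extends, and no singular set appears.
2. We work at a point where a disc touches the boundary of the convergence set. Near that point a single chart of $X$ replaces Stein neighbourhoods.
3. In this chart we glue a cap to each slice. The slices become compact curves, so the ordinary cycle space suffices. This is the main step.

Some statements along the way are known, although all are proved here. Lemma 1 is a variant of a standard description of non-pseudoconvexity; compare [Hö, §4.1]. The area estimate in Lemma 3 is [IN, Lemma 7.2], which builds on [I2] and [Ne] and is used in [IN] for other purposes. The statement of Lemma 4 is a special case of [I2, Lemma 1.3], and the proof by capping is what is new. Brunella [Br] uses a related gluing on the source of a family of discs, whereas we modify the ambient manifold.

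## 2. Classical background

Besides elementary facts about analytic sets, including Stokes' formula on them and Remmert's proper mapping theorem, we use the following.

**The Levi problem.** An open set in $\mathbb C^n$ is Stein if and only if minus the logarithm of its boundary distance is plurisubharmonic. Such a set satisfies the *Kontinuitätssatz*: it contains a uniform limit of closed analytic discs lying in it, provided it contains the boundary of the limit. A locally pseudoconvex open subset of a Stein manifold is Stein [DG].

**Bishop's theorem** [Bi]. A sequence of closed analytic curves of bounded area in a Hermitian manifold has a subsequence converging locally in the Hausdorff sense to an analytic curve, possibly empty, with the same area bound.

**The space of compact curves** [Ba], [BM]. For any complex manifold $Y$, the nonzero compact effective 1-cycles form a reduced complex space $\mathcal C(Y)$ with these properties.

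- **(C1)** The support $|C|$ depends continuously on $C$. The set $\{(C,y):y\in|C|\}$ is analytic and proper over $\mathcal C(Y)$.
- **(C2)** Cycles of bounded area supported in a fixed compact set form a relatively compact set [BM, English edition, Theorem 4.2.72].
- **(C3)** The cycles that are sums of two nonzero cycles form an analytic subset $\mathcal R$, the image of the proper addition map [BM, French edition, Proposition IV.7.1.2].

We shall use one simple observation twice.

**Graph criterion.** *Let $M$ be connected, and let $\Gamma\subset M\times X$ be analytic and proper over $M$. Suppose that over some nonempty connected open set, $\Gamma$ is the graph of a holomorphic map $g$. Then $g$ extends meromorphically to $M$, with graph contained in $\Gamma$.*

Indeed, the irreducible component containing the graph of $g$ has dimension $\dim M$ and maps properly onto $M$. It is therefore generically a finite covering, and it has one sheet because it has one over the given open set. If $\dim M=1$, the extension is holomorphic.

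**Notation.** Let $n$ be the dimension of the source. For $n=1$ we have $U=\hat U$ and every open set is locally pseudoconvex, so assume $n\ge2$. In coordinates $(w,\zeta)\in\mathbb C^{n-1}\times\mathbb C$, a *Hartogs figure* $H$ and its *hull* $P$ are
$$H=(W\times A)\cup(V\times D),\qquad P=W\times D .$$
Here $W$ is a ball centred at $0$, $V\subset W$ is any nonempty open ball, $D=\{|\zeta|<R\}$, and $A=\{r<|\zeta|<R\}$ with $0<r<R$. By Hartogs' theorem, $P$ is the envelope of holomorphy of $H$.

We write $f_k\rightrightarrows f$ on an open set if, near each of its compact subsets, $f$ and all but finitely many $f_k$ are holomorphic and $f_k\to f$ uniformly.

## 3. Propagation towards a given limit

**Lemma 1.** *Let $\Omega\subset M$ be open and not locally pseudoconvex. Let $I\subset\Omega$ be analytic of codimension at least two. There are coordinates $(w,\zeta)$ centred at a point $p\notin\Omega$, and $\rho>0$, such that:*

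*(i) $\{0\}\times\{0<|\zeta|\le\rho\}\subset\Omega$;*

*(ii) there are annuli $A$ of arbitrarily small outer radius $R<\rho$ such that, for every sufficiently small $W$ and a suitable $V$, we have $\overline H\subset\Omega\setminus I$.*

*Proof.* Choose a coordinate ball $B$ for which $\Omega'=\Omega\cap B$ is not Stein, and let $\delta$ be the boundary distance of $\Omega'$. Since $-\log\delta$ is not plurisubharmonic, there are a closed affine disc $\zeta\mapsto a+\zeta b$ in $\Omega'$ and a polynomial $q(\zeta)$ such that $\log\delta-\operatorname{Re}q$ does not attain its minimum on the boundary circle. This remains true after subtracting $\varepsilon|\zeta|^2$ for small $\varepsilon>0$. Move the origin to a minimum point and absorb the harmonic terms into $q$. We obtain $q(0)=0$ and, for some $0<\rho\le\varepsilon$,
$$\delta(a+\zeta b)\ge\delta(a)\,|e^{q(\zeta)}|\,e^{\varepsilon|\zeta|^2}\qquad(|\zeta|\le\rho).\tag{1}$$

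Take $p=a+v\in\partial\Omega'$ with $|v|=\delta(a)$. If $b=\lambda v$, then (1) gives $|(1-\lambda\zeta)e^{-q(\zeta)}|\ge e^{\varepsilon|\zeta|^2}$, contradicting the minimum modulus principle. So there is a linear hyperplane $L\cong\mathbb C^{n-1}$ containing $v$ but not $b$. For $c\in L$ with $|c|<|v|$, define coordinates centred at $p$ by
$$\Phi(w,\zeta)=a+\zeta b+e^{q(\zeta)}(v+w+\zeta^3c),\qquad w\in L .$$
If $0\le t\le1$, $|\zeta|\le\rho$ and $(t,\zeta)\ne(0,0)$, then
$$|v-tv+\zeta^3c|\le|v|(1-t+\varepsilon|\zeta|^2)<|v|e^{\varepsilon|\zeta|^2},$$
so $\Phi(-tv,\zeta)\in\Omega'$ by (1). Taking $t=0$ proves (i). It also gives $p\in B$ by the maximum principle, so $p\notin\Omega$.

As $c$ varies, $\Phi(0,\rho/2)$ fills an open piece of a hyperplane. Choose $c$ so that this point is not in $I$. Then $I$ meets the punctured disc $\{0\}\times\{0<|\zeta|<\rho\}$ in a discrete set. Hence there are arbitrarily small $A$ with $\overline W\times\overline A\subset\Omega\setminus I$ for all small $W$.

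The set of $w\in W$ with $\{w\}\times\overline D\subset\Omega$ is open, and it contains $-tv$ for small $t>0$. Almost all of these discs miss $I$, since $\dim I\le n-2$. Take for $V$ a small ball about one such $w$. ∎

**Lemma 2.** *Let $f_k,f:M\dashrightarrow X$ be meromorphic, and let $G\subset M\setminus I_f$ be the largest open set on which $f_k\rightrightarrows f$.*

*(i) $G$ is locally pseudoconvex in $M\setminus I_f$.*

*(ii) $f_k$ converges weakly to $f$ if and only if $G=M\setminus I_f$.*

*(iii) If $M=P$ is the hull of a Hartogs figure $H\subset G$, then $G=P\setminus I_f$.*

*Proof.* (i) Otherwise Lemma 1 gives a point $p\notin G\cup I_f$ and a Hartogs figure $H\Subset G$ whose hull $P\ni p$ is so small that $f(\overline P)$ lies in a coordinate ball of $X$. For large $k$, $f_k$ maps $H$ holomorphically into this ball. By Hartogs' theorem and uniqueness of meromorphic continuation, the same holds on $P$. The maximum principle gives $f_k\rightrightarrows f$ on $P$, contradicting $p\notin G$.

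(ii) Suppose the convergence is weak, with exceptional set $S$. Near a point outside $S\cup I_f$, convergence of graphs confines the values of $f_k$, for large $k$, to a coordinate ball. There $f_k$ is holomorphic by Riemann's extension theorem, and the convergence is uniform. Thus the complement of $G$ in $M\setminus I_f$ lies in $S$. Holomorphic functions extend across $S$, so this complement is empty by (i). The converse is immediate.

(iii) Fix $s\in(r,R)$. Let $Q$ be the convex open set of affine maps $\ell:\mathbb C\to\mathbb C^{n-1}$ for which the disc
$$D_\ell=\{(\ell(\zeta),\zeta):|\zeta|\le s\}$$
lies in $P$. All these discs have boundary in $H\subset G$.

The analytic set of pairs $(\ell,\zeta)\in Q\times\{|\zeta|<s\}$ with $(\ell(\zeta),\zeta)\in I_f$ has codimension at least two. It lies in $\{|\zeta|\le r\}$, so it is proper over $Q$. Its image $\Sigma=\{\ell:D_\ell\cap I_f\neq\emptyset\}$ is therefore analytic of positive codimension, and $Q\setminus\Sigma$ is connected.

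The set $\{\ell:D_\ell\subset G\}$ is open and contains the constants with values in $V$. It is also closed in $Q\setminus\Sigma$. Indeed, if $\ell\notin\Sigma$, then $D_\ell$ has a convex neighbourhood $N\Subset P\setminus I_f$, and by (i) the Kontinuitätssatz applies to $N\cap G$. Thus $D_\ell\subset G$ for every $\ell\notin\Sigma$.

Almost every complex line through a given point of $P\setminus I_f$ misses $I_f$. So each such point with $|\zeta|<s$ lies on some $D_\ell$ with $\ell\notin\Sigma$. Let $s\to R$. ∎

By (ii), weak convergence is a local property: local weak limits patch to a meromorphic map $f$, and $f_k\rightrightarrows f$ off $I_f$.

## 4. Extension of the limit

**Lemma 3 (every slice extends).** *Let $X$ be disk-convex with a pluriclosed Hermitian form $\omega$. Let $f_k$ be meromorphic near $\overline P$, with $f_k\rightrightarrows f$ near $\overline H$. Then:*

> $(*)$ *For every $w\in W$, the map $f(w,\cdot)|_A$ extends to a holomorphic map $h_w:D\to X$. The images of all $h_w$ lie in one compact set $K$, and $\int_Dh_w^*\omega$ is locally bounded in $w$.*

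*Proof.* After discarding finitely many terms, the $f_k$ are holomorphic near $\overline H$ and converge there with all derivatives. The set $I_{f_k}\cap P$ lies in $\{|\zeta|\le r\}$, so it projects onto a nowhere dense analytic set $S_k\subset W$. Choose $0\le\chi\in C_c^\infty(D)$ equal to $1$ near $\{|\zeta|\le r\}$, and put
$$a_k(w)=\int_D\chi\; f_k(w,\cdot)^*\omega\ \ge 0,\qquad w\in W\setminus S_k .$$

The part of $\Gamma_{f_k}$ over $S_k$ has measure zero. So for every top-degree test form $\varphi$ on $W$,
$$\int_Wa_k\varphi=\int_{\Gamma_{f_k}}\chi\,\omega\wedge\varphi .$$
In particular $a_k$ is locally integrable. For a test form $\psi$ of bidegree $(n-2,n-2)$ on $W$, Stokes' formula on the graph gives
$$\int_Wa_k\,dd^c\psi=\int_{\Gamma_{f_k}}dd^c(\chi\omega)\wedge\psi=\int_{W\times A}dd^c(\chi f_k^*\omega)\wedge\psi .$$
The last equality holds because $dd^c(\chi\omega)=dd^c\omega=0$ near $\{|\zeta|\le r\}$. The forms $dd^c(\chi f_k^*\omega)$ are uniformly bounded on $W\times A$. Hence the distributional Laplacians $\Delta a_k$ are uniformly bounded functions on $W$.

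Convolving with the fundamental solution gives continuous functions $b_k$ on $W$ with $\Delta b_k=\Delta a_k$ and $|b_k|\le\beta$, where $\beta$ is independent of $k$. By Weyl's lemma, $a_k-b_k+\beta$ agrees on $W\setminus S_k$ with a nonnegative harmonic function on $W$. These functions are uniformly bounded on $V$. By Harnack's inequality they are uniformly bounded on compact subsets of $W$. The areas over $A$ are also bounded. Therefore $\int_Df_k(w,\cdot)^*\omega$ is bounded, uniformly in $k$ and in $w\notin S_k$, on each compact subset of $W$.

Given $w\in W$, choose $w_k\to w$ with $w_k\notin S_k$. By disk-convexity, the discs $f_k(w_k,\cdot)$ lie in a compact set $K$ independent of $k$ and $w$. By Bishop's theorem, a subsequence of their graphs converges to an analytic curve in $D\times X$. This curve lies in $D\times K$, satisfies the same area bound as the graphs, and equals the graph of $f(w,\cdot)$ over $A$. The graph criterion gives $h_w$. ∎

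**Lemma 4 (capping).** *Let $f:W\times A\to X$ be holomorphic and satisfy $(*)$. Suppose its image is relatively compact in a coordinate ball $B$ of $X$. Then $f$ extends meromorphically to $P$.*

*Proof.* **Step 1: close up the discs.** Identify $B$ with a ball in $\mathbb C^m$. For a small ball $T\subset\mathbb C^m$ about $0$, the map
$$\tau(w,\zeta,t)=(w,\zeta,f(w,\zeta)+t)$$
is a biholomorphism of $W\times A\times T$ onto an open tube around the graph of $f$ in $P\times X$. Fix $s\in(r,R)$, let $D_\infty=\{s<|\zeta|\le\infty\}\subset\mathbb P^1$, and put
$$Y_0=\big(W\times\{|\zeta|<s\}\times X\big)\cup\tau(W\times A\times T),\qquad Y_\infty=W\times D_\infty\times T .$$

The set $Y_0$ is open in $P\times X$. Over $D\cap D_\infty$, the map $\tau$ identifies all of $Y_\infty$ with all of $Y_0$. Glue them there to obtain $Y$, with a projection to $W\times\mathbb P^1$. The preimages of $W\times D$ and $W\times D_\infty$ are exactly $Y_0$ and $Y_\infty$. Hence $Y$ is Hausdorff, and so is a complex manifold.

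The graph of $h_w$, placed over $\{w\}\times D$, lies in $Y_0$. It joins the *cap* $\{w\}\times D_\infty\times\{0\}$ to form a smooth compact curve $C_w\cong\mathbb P^1$ in $Y$.

Fix $s'\in(r,s)$. Over $|\zeta|\ge s'$ the curve $C_w$ is the section $t=0$, and over $|\zeta|\le s'$ it is controlled by $(*)$. So, as $w$ runs through a compact subset of $W$, the curves $C_w$ lie in a compact subset of $Y$ and have bounded area.

**Step 2: sweep out the graph.** Let
$$Z=\{(w,C)\in W\times\mathcal C(Y):\ (w,\zeta,0)\in|C|\ \text{ for all }\zeta\in D_\infty\}.$$
By (C1), $Z$ is an intersection of analytic sets, so it is analytic. The only irreducible compact curve containing the cap over $w$ is $C_w$. Therefore
$$Z^\circ:=\{(w,C_w):w\in W\}=Z\setminus(W\times\mathcal R).$$
By (C3), the closure $\overline{Z^\circ}$ is a union of irreducible components of $Z$, so it is analytic. By Step 1 and (C2), it is proper over $W$. By (C1), the set
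$$E=\{(w,C,y):(w,C)\in\overline{Z^\circ},\ y\in|C|\}$$
is also analytic and proper over $W$.

Each $(w,C)\in\overline{Z^\circ}$ is a limit of pairs $(w_j,C_{w_j})$. Thus $|C|$ lies over $\{w\}\times\mathbb P^1$, and over $\{w\}\times A$ it is the graph of $f(w,\cdot)$. In particular, the proper map $E\to W$ factors through $E\to Y$, which is therefore proper too. By Remmert's theorem its image $\Gamma\subset Y$ is analytic. Moreover $\Gamma$ is proper over $W$, and it equals the graph of $f$ over $W\times A$.

It follows that $\Gamma\cap Y_0$ is proper over $P$. It is therefore closed in $P\times X$, and so analytic there. The graph criterion finishes the proof. ∎

## 5. Proof of the Theorem and the Corollary

*Proof of the Theorem.* Let $\Omega$ be the component containing $U$ of the largest open subset of $\hat U$ on which $f_k$ converges weakly. Denote the limit on $\Omega$ again by $f$. By Lemma 2(ii), $f_k\rightrightarrows f$ on $\Omega\setminus I_f$.

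Suppose $\Omega$ is not locally pseudoconvex. Apply Lemma 1 with $I=I_f$, obtaining a point $p\notin\Omega$ and Hartogs figures $H\Subset\Omega\setminus I_f$ whose hulls contain $p$. We claim that for one of these figures, $f|_H$ extends meromorphically to the hull $P$.

In case (a) this follows from the hypothesis, since the given extension agrees with $f$ on the connected set $\Omega$.

In case (b), apply Lemma 3 to any one of the figures. It gives a map $h_0$ holomorphic on a disc about $\zeta=0$. By Lemma 1(i) and the identity theorem, $f(0,\zeta)=h_0(\zeta)$ for all small $\zeta\neq0$ with $(0,\zeta)\notin I_f$. Let $B$ be a coordinate ball about $h_0(0)$. Using Lemma 1(ii), choose a second figure, taking first $A$ and then $W$ so small that
$$f(\overline W\times\overline A)\subset B .$$
Lemmas 3 and 4, applied to this figure, extend $f|_{W\times A}$ meromorphically to $P$. The extension agrees with $f$ on the connected set $H$. This proves the claim.

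By Lemma 2(iii), $f_k$ converges weakly on $P$. Since $P$ is connected and meets $\Omega$, we get $p\in P\subset\Omega$, a contradiction.

So $\Omega$ is locally pseudoconvex, and hence Stein. If it had a boundary point in $\hat U$, some holomorphic function on $\Omega$ would be unbounded near that point. But every holomorphic function on $\Omega$ extends to $\hat U$, because $\Omega$ is connected and contains $U$. Therefore $\Omega=\hat U$, which proves both (a) and (b). ∎

*Proof of the Corollary.* Let $\mathcal N$ be the union of the open sets on which the family is weakly normal. Weak convergence is local, so a diagonal argument shows that the family is weakly normal on $\mathcal N$.

If $\mathcal N$ were not locally pseudoconvex, Lemma 1 would give a Hartogs figure $H\subset\mathcal N$ with hull $P\not\subset\mathcal N$. By the Theorem, every sequence of the family converging weakly on $H$ converges weakly on $P$. Thus $P\subset\mathcal N$, a contradiction. The same argument applies to the set of weak convergence of a sequence. ∎

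## References

[Ba] D. Barlet, *Espace analytique réduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie*, Lecture Notes in Math. 482, Springer, 1975, 1–158.

[BM] D. Barlet and J. Magnússon, *Cycles analytiques complexes I*, Cours Spécialisés 22, Soc. Math. France, 2014. English edition: *Complex Analytic Cycles I*, Springer, 2019.

[Bi] E. Bishop, *Conditions for the analyticity of certain sets*, Michigan Math. J. 11 (1964), 289–304.

[Br] M. Brunella, *Uniformisation of foliations by curves*, arXiv:0802.4432.

[DG] F. Docquier and H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.

[Hö] L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.

[I1] S. Ivashkovich, *On convergency properties of meromorphic functions and mappings*, arXiv:math/9804007.

[I2] S. Ivashkovich, *Extension properties of meromorphic mappings with values in non-Kähler complex manifolds*, Ann. of Math. 160 (2004), 795–837; arXiv:math/9704219.

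[IN] S. Ivashkovich and F. Neji, *Weak normality of families of meromorphic mappings and bubbling in higher dimensions*, arXiv:1104.3973.

[Ne] F. Neji, *Equicontinuous families of meromorphic mappings with values in compact complex surfaces*, arXiv:1102.3608.

Statement numbers in [I1], [I2] and [IN] refer to the arXiv versions.
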